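# A one-page proof that $1,\ \zeta_q(1),\ \zeta_q(2)$ are linearly independent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=1/p$ with $p\ge 2$ an integer. We give a short, self-contained proof that $1$, $\zeta_q(1)$ and $\zeta_q(2)$ are linearly independent over $\mathbb Q$. It uses one partial fraction decomposition and one termwise inequality. It needs no orthogonal polynomials, cyclotomic polynomials, asymptotic formulas or linear independence criterion.

## 1. Introduction

For $|q|<1$ put
$$\zeta_q(s)=\sum_{k\ge1}\frac{k^{s-1}q^k}{1-q^k}.$$

**Theorem 1.** *Let $p\ge2$ be an integer and $q=1/p$. Then $1,\zeta_q(1),\zeta_q(2)$ are linearly independent over $\mathbb Q$.*

### Previous results

For these $q$, Erdős [4] proved that $\zeta_q(1)$ is irrational, and Duverney [3] did the same for $\zeta_q(2)$. Nesterenko's theorem [7] shows that $\zeta_q(2)$ is transcendental.

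Theorem 1 is the main theorem of Postelmans and Van Assche [9, Theorem 1.3]. Their proof has four parts:

- Hermite–Padé approximants are built from multiple little $q$-Jacobi polynomials.
- Two remainders are estimated, using $q$-summation by parts and an auxiliary orthogonality relation.
- Denominators are controlled by the asymptotics of products of cyclotomic polynomials.
- Non-vanishing is proved by congruences modulo values of cyclotomic polynomials.

Zudilin [12] also proved the theorem, by constructing simultaneous approximations to the $q$-logarithm and the $q$-dilogarithm. His result is quantitative and covers all integers $p$ with $|p|\ge2$. These are the two proofs known to me.

### What is new

The new contribution is the proof in Section 2, which quotes no result from the literature. We sum a rational function $R$ and its derivative over the points $p^k$. Two observations keep the argument short.

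1. **No asymptotics are needed.** The plain product $D=(p^{n+1}-1)\cdots(p^{2n}-1)$ clears all denominators. On the usual scale it looks too large, since $D=p^{3n^2/2+O(n)}$ and the remainder is $p^{-3n^2/2+O(n)}$. But the $n$ factors of $D$ can be compared one by one with the $n+1$ factors in the denominator of $R(p^k)$, and the spare factor is enough.

2. **Non-vanishing follows from signs.** A hypothetical linear relation is built into the sum from the start. For large $n$, all nonzero terms of that sum have the same sign.

The framework is classical. For the single series $\zeta_q(1)$, Borwein [1] used a rational function like ours but with simple zeros, and a product like $D$ as a common denominator. Double zeros combined with a derivative are familiar from proofs of Apéry's theorem, such as [8]. Building a relation into the summation operator appears, for example, in Lai's work [6] on $\zeta(3)$ and $\zeta(4)$.

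I claim no novelty for the approximations themselves. They may agree, up to normalisation, with those of [12], whose full text I have not been able to compare. As I recall it, that proof relies on cyclotomic denominators and asymptotic estimates.

Section 3 is not needed for Theorem 1. It shows that the same construction also handles negative $p$ and recovers the irrationality measure bounds of [9].

## 2. Proof of Theorem 1

Put $u_k=p^k-1$ and $[m]!=u_1u_2\cdots u_m$, with $[0]!=1$. Note that $u_j\mid u_k$ whenever $j\mid k$. The Gaussian binomial coefficients
$$B(r,s)=\frac{[r+s]!}{[r]!\,[s]!}$$
are integers, because $B(r,0)=B(0,s)=1$ and $B(r,s)=B(r-1,s)+p^rB(r,s-1)$.

Let $a,b$ be integers, not both zero. Since $\zeta_q(2)=\sum_{j,l\ge1}jp^{-jl}=\sum_{l\ge1}p^l/u_l^2$, we have
$$\xi:=a\zeta_q(1)+b\zeta_q(2)=\sum_{l\ge1}\Big(\frac a{u_l}+\frac{bp^l}{u_l^2}\Big).$$
We must show that $\xi\notin\mathbb Z$.

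For a rational function $f$ that vanishes at infinity and has no pole at $p,p^2,\dots$, put
$$S(f)=\sum_{k\ge1}\big(a f(p^k)-b\,p^kf'(p^k)\big).$$
This series converges absolutely. For $j\ge1$ and $i\ge0$, the definition gives
$$S(t^{-j})=\frac{a+bj}{u_j},\qquad 
S\Big(\frac1{p^it-1}\Big)=\xi-\sum_{l=1}^{i}\Big(\frac a{u_l}+\frac{bp^l}{u_l^2}\Big).\tag{1}$$
For $n\ge1$ define
$$R(t)=\frac{\prod_{j=1}^n(1-p^j/t)^2}{\prod_{i=0}^n(p^it-1)},\qquad D=u_{n+1}u_{n+2}\cdots u_{2n}.$$

**Step 1. If $\xi\in\mathbb Z$, then $D\,S(R)\in\mathbb Z$.**

Decompose $R$ into partial fractions:
$$R(t)=\sum_{j=1}^{2n}\frac{e_j}{t^j}+\sum_{i=0}^n\frac{c_i}{p^it-1}.$$
The $e_j$ are integers, because $t^{2n}R(t)=\prod_j(t-p^j)^2\big/\prod_i(p^it-1)$ has integer Taylor coefficients at $0$. Multiplying $R$ by $p^it-1$ and setting $t=p^{-i}$ gives
$$c_i=(-1)^ip^{i(i+1)/2}\,\frac{(u_{i+1}\cdots u_{i+n})^2}{[i]!\,[n-i]!}
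=(-1)^ip^{i(i+1)/2}\,B(n,i)^2\,B(i,n-i)\,[n]!.\tag{2}$$
So $c_i$ is an integer divisible by each of $u_1,\dots,u_n$. Put $C=c_0+\dots+c_n\in\mathbb Z$. By (1),
$$S(R)-C\xi=\sum_{j=1}^{2n}\frac{(a+bj)e_j}{u_j}-\sum_{1\le l\le i\le n}\frac{ac_i+bp^l(c_i/u_l)}{u_l}.\tag{3}$$
All numerators on the right are integers. Each of $1,\dots,2n$ divides one of $n+1,\dots,2n$, so each of $u_1,\dots,u_{2n}$ divides $D$. Hence $D\,S(R)-DC\xi\in\mathbb Z$, which proves Step 1.

**Step 2. For large $n$ we have $0<|D\,S(R)|<1$.**

The function $R$ has double zeros at $p,\dots,p^n$, and $R(p^k)>0$ for $k>n$. Therefore
$$S(R)=\sum_{k>n}(a+b\lambda_k)\,R(p^k),\tag{4}$$
where logarithmic differentiation gives
$$\lambda_k=-\frac{p^kR'(p^k)}{R(p^k)}=n+1+\sum_{i=0}^n\frac1{u_{k+i}}-2\sum_{j=1}^n\frac1{u_{k-j}}.\tag{5}$$
Since $u_l\ge2^{l-1}$, both sums in (5) lie strictly between $0$ and $2$. Thus $n-3<\lambda_k<n+3$.

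Take $n\ge|a|+3$. If $b\ne0$, every term of (4) has the sign of $b$. If $b=0$, every term has the sign of $a$. So $S(R)\neq0$.

For $k>n$ the numerator of $R(p^k)$ is less than $1$, so
$$D\,R(p^k)<\frac{u_{n+1}}{u_k}\cdot\frac{u_{n+2}}{u_{k+1}}\cdots\frac{u_{2n}}{u_{k+n-1}}\cdot\frac1{u_{k+n}}\le\frac1{u_{k+n}}\le2^{1-k-n}.$$
Summing over $k>n$ gives
$$0<|D\,S(R)|\le\big(|a|+(n+3)|b|\big)\,2^{1-2n}.$$
The right side is less than $1$ for large $n$, which proves Step 2.

Steps 1 and 2 show that $\xi\notin\mathbb Z$. $\qquad\blacksquare$

*Example.* For $p=2$ and $n=1$ we have $D=3$ and
$$R(t)=\frac4{t^2}+\frac8t+\frac1{t-1}-\frac{18}{2t-1},\qquad D\,S(R)=82a+140b-51\xi.$$

## 3. Complement: negative $p$ and a measure

Replacing $D$ by a least common multiple makes the argument quantitative. A result of this kind is due to Zudilin [12], with the same exponent as far as I recall, and I do not claim it as new. Besides the basic properties of the cyclotomic polynomials $\Phi_d$, we use the classical estimate for Euler's function [5, Theorem 330]:
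$$\sum_{d\le x}\varphi(d)=\frac{3x^2}{\pi^2}+O(x\log x).\tag{6}$$

**Theorem 2.** *Let $p$ be an integer with $|p|\ge2$, let $q=1/p$, and put*
$$\kappa=\frac{2(\pi^2+4)}{\pi^2-8}=14.8369\ldots$$
*For every $\varepsilon>0$ there is $H_0=H_0(p,\varepsilon)$ such that*
$$|a\zeta_q(1)+b\zeta_q(2)-c|\ge H^{-\kappa-\varepsilon}$$
*for all integers $a,b,c$ with $H=\max(|a|,|b|)\ge H_0$.*

A linear relation can be multiplied by a large integer, so this extends Theorem 1 to $p\le-2$.

*Proof.* Put $P=|p|$. Identities (1)–(5) and the divisibility statements of Step 1 hold for either sign of $p$. Implied constants below depend only on $p$. Since $\sum_l\big|\log|1-p^{-l}|\big|$ converges, any product of factors $|1-p^{-l}|^{\pm1}$ with distinct $l\ge1$ is $\asymp1$.

*Denominators and coefficients.* Let $L=\operatorname{lcm}(u_1,\dots,u_{2n})$. By (3),
$$L\,S(R)\equiv LC(\xi-c)\pmod{\mathbb Z}.\tag{7}$$
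The integer $L$ divides $\prod_{d\le2n}\Phi_d(p)$. With $\mu$ the Möbius function, we have $|\Phi_d(p)|=\prod_{l\mid d}|u_l|^{\mu(d/l)}\asymp P^{\varphi(d)}$. Also, (2) gives $|c_i|=P^{\,n^2+2ni-(n-i)^2/2+O(n)}$. Using (6), we obtain
$$L\le P^{12n^2/\pi^2+O(n\log n)},\qquad |C|\le P^{3n^2+O(n)}.\tag{8}$$

*The size of $S(R)$.* Call $n$ *good* if $|a+bn|\ge14|b|$. For every $m$, at least one of $m$ and $m+28$ is good.

We still have $|u_l|\ge2^{l-1}$, so (5) gives $|\lambda_k-n|\le7$. For good $n$ and all $k>n$ it follows that
$$\tfrac12|a+bn|\le|a+b\lambda_k|\le\tfrac32|a+bn|.$$
For good $n$ we also have $H/(n+1)\le|a+bn|\le(n+1)H$.

For $k>n$ we have $|R(p^k)|\asymp P^{-k(n+1)-n(n+1)/2}$. Hence, for good $n$, the terms of (4) with $k>n+1$ add up to $O(P^{-n})$ times the term with $k=n+1$. For large good $n$, uniformly in $a$ and $b$, this yields
$$|S(R)|=H\,P^{-3n^2/2+O(n)}.\tag{9}$$

*Conclusion.* Put $\delta=\frac32-\frac{12}{\pi^2}>0$ and fix $\eta\in(0,\delta)$. Let $m$ be the least positive integer with $P^{\eta m^2}\ge H$, and choose a good $n\in\{m,m+28\}$.

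If $H$ is large, (8) and (9) give $|L\,S(R)|\le\frac12$. Then $L\,S(R)$ has the least absolute value in its class modulo $\mathbb Z$. So (7) implies $|C|\,|\xi-c|\ge|S(R)|$, and therefore
$$|\xi-c|\ge H\,P^{-9n^2/2+O(n)}=H^{\,1-9/(2\eta)+o(1)}\qquad(H\to\infty).$$
Since $9/(2\delta)-1=\kappa$, taking $\eta$ close to $\delta$ completes the proof. $\qquad\blacksquare$

**Irrationality measures.** Taking $a=0$ shows that $\zeta_q(2)$ has irrationality measure at most $\kappa+1=3\pi^2/(\pi^2-8)$. This is exactly the bound of [9]. A sharper bound for this single number is in [10].

For $\zeta_q(1)$, take $b=0$ and remove the square from the numerator of $R$. The pole at $0$ then has order $n$, and
$$c_i=\pm p^{i(i+1)/2}B(n,i)B(i,n-i)\in\mathbb Z.$$
So (7) holds with $L=\operatorname{lcm}(u_1,\dots,u_n)$, we have $|C|\le P^{3n^2/2+O(n)}$, and (9) is unchanged. The same concluding argument, with $\delta=\frac32-\frac3{\pi^2}$, bounds the irrationality measure by
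$$\frac3\delta=\frac{2\pi^2}{\pi^2-2}=2.508\ldots$$
This is the known bound of [2] and [11], and it implies the bound $5.044\ldots$ of [9].

## References

1. P. B. Borwein, *On the irrationality of certain series*, Math. Proc. Cambridge Philos. Soc. **112** (1992), 141–146.
2. P. Bundschuh and K. Väänänen, *Arithmetical investigations of a certain infinite product*, Compositio Math. **91** (1994), 175–199.
3. D. Duverney, *Irrationalité d'un $q$-analogue de $\zeta(2)$*, C. R. Acad. Sci. Paris Sér. I Math. **321** (1995), 1287–1289.
4. P. Erdős, *On arithmetical properties of Lambert series*, J. Indian Math. Soc. **12** (1948), 63–66.
5. G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, 5th ed., Oxford University Press, 1979.
6. L. Lai, *The linear independence of $1$, $\zeta(3)$, and $\zeta(4)$*, arXiv:2610.06838 (2026).
7. Yu. V. Nesterenko, *Modular functions and transcendence questions*, Sb. Math. **187** (1996), 1319–1348.
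8. Yu. V. Nesterenko, *A few remarks on $\zeta(3)$*, Math. Notes **59** (1996), 625–636.
9. K. Postelmans and W. Van Assche, *Irrationality of $\zeta_q(1)$ and $\zeta_q(2)$*, J. Number Theory **126** (2007), 119–154; arXiv:math/0604312.
10. C. Smet and W. Van Assche, *Irrationality proof of a $q$-extension of $\zeta(2)$ using little $q$-Jacobi polynomials*, Acta Arith. **138** (2009), 165–178; arXiv:0809.2501.
11. W. Van Assche, *Little $q$-Legendre polynomials and irrationality of certain Lambert series*, Ramanujan J. **5** (2001), 295–310.
12. W. Zudilin, *Approximations to $q$-logarithms and $q$-dilogarithms, with applications to $q$-zeta values*, Zap. Nauchn. Sem. POMI **322** (2005), 107–124; J. Math. Sci. (N.Y.) **137** (2006), 4673–4683.
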